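\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\s}{\sigma}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Monodromy and small codimension\\ in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs, uniform in the type of the group, of Perrin's Bertini theorem for Schubert varieties and of his transplanting theorem for the N\'eron--Severi group. The first is a monodromy argument on the group. The second is independent of the first and comes from the Hodge index theorem. The monodromy argument also applies directly to the diagonal. It proves Perrin's connectedness theorem for symplectic and maximal orthogonal grassmannians, and a weaker form for the other orthogonal grassmannians. We show that the original form fails in the even orthogonal case.
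\end{abstract}

\begin{center}{\bf Introduction}\end{center}

The ground field is algebraically closed of characteristic zero. By theorems of W.~Barth and M.E.~Larsen \cite{BL} and of W.~Fulton and J.~Hansen \cite{FH}, a subvariety of small codimension in projective space inherits part of the topology of that space. G.~Faltings \cite{Fa} and A.~Sommese and A.~van de Ven \cite{SV} extended this to a rational homogeneous space $X=G/P$, under bounds on the codimension. For grassmannians, O.~Debarre \cite{De} replaced these bounds by conditions on cohomology classes, and E.~Arrondo and J.~Caravantes \cite{AC} did the same for the Picard group when $X$ is a grassmannian of lines. N.~Perrin \cite{Pe} then stated three theorems of this kind for more general $X$. They are the subject of this paper.

\medskip

The first section deals with the Bertini theorem, on which the rest of \cite{Pe} is built. For a Schubert variety $X^P(w)$, let $S^P(w)$ be its stabiliser, and let $\Sigma^P(w)$ be the set of simple roots $\alpha$ such that the root subgroup $U(-\alpha)$ does not lie in $S^P(w)$.

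\begin{defi}
A Schubert subvariety $X^P(v)\subset X^P(w)$ is \emph{admissible} when $S^P(w)\cdot X^P(v)=X^P(w)$ and $\Sigma^P(v)\cap\Sigma^P(w)=\emptyset$.
\end{defi}

\begin{theo}[{Perrin \cite[Theorems 0.5 and 1.5]{Pe}}]\label{main1}
Let $Y$ be irreducible and $f:Y\to X$ proper. Suppose that $X^P(v)$ is admissible in $X^P(w)$ and that $[f(Y)]\cdot[X^P(v)]\neq0$. Then $f^{-1}(gX^P(w))$ is connected for every $g\in G$, and irreducible for general $g$.
\end{theo}

Perrin starts from a Bertini theorem of K.~Paranjape and V.~Srinivas \cite{PS}. He applies it to special Schubert varieties in a second homogeneous space, and constructs sections over them from root subgroups. The later refinement \cite{CP} takes his theorem as an input. We need none of these steps. The inverse images of the translates of $X^P(v)$ and of $X^P(w)$ form two families over $G$, and the discriminant of each family is invariant under the corresponding stabiliser. The two stabilisers generate $G$, so the discriminants have no common divisor. As $G$ may be taken simply connected, this forces the monodromy to be trivial.

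Controlling a general fibre through what happens in codimension one is a classical idea: see M.~Nori \cite[Lemma 1.5]{No} and, for translates in homogeneous spaces, J.~Koll\'ar \cite{Ko} and Koll\'ar and A.~Landesman \cite{KL}. The point added here is the comparison of two discriminants.

\medskip

Schubert varieties play no role in this argument. In the second section we therefore apply it to the diagonal embedding $\delta:X\to X\times X$, with image $\Delta$, without passing through Deligne's trick. Let $\G_\omega(p,2n)$ and $\G_Q(p,n)$ be the symplectic and orthogonal grassmannians of isotropic $p$-planes. Let $\s$ be the class of the locus of $p$-planes orthogonal to a given isotropic vector.

\begin{theo}\label{main2}
Let $X$ be one of these grassmannians. Put $\tau=\s$ if the form is symplectic or if $p$ is maximal, and $\tau=\s^2$ otherwise.

{\rm(i)} If $Z$ is irreducible, $f:Z\to X\times X$ is proper and $[f(Z)]\cdot\delta_*\tau\neq0$, then $f^{-1}(\Delta)$ is connected.

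{\rm(ii)} A closed irreducible $Y\subset X$ with $[Y]^2\tau\neq0$ is simply connected.
\end{theo}

In \cite[Theorems 0.6 and 2.2]{Pe} this is stated with $\tau=\s$ in all cases. In that form (i) is false for $\G_Q(p,2m)$ with $p\leq m-2$, as Example~\ref{counter} shows. We do not decide whether $\s$ suffices in (i) for $\G_Q(p,2m+1)$ with $p<m$, or in (ii) for non-maximal orthogonal grassmannians.

\medskip

The third section concerns the group $N^1$ of divisors modulo numerical equivalence.

\begin{defi}
(i) A subvariety $Y\subset X$ is \emph{cumbersome} if $[Y]\cdot[Z]\neq0$ whenever $Z\subset X$ is a subvariety of dimension $\codim Y$.

(ii) Suppose that $X$ has dimension $n$ and Picard number one, with ample generator $h$. Then ${\rm coeff}(X)=2m$, where $m\leq n/2$ is the largest integer for which the form $(a,b)\mapsto\int_X ab\,h^{n-2m}$ is positive definite on $H^{2m}(X,\Z)$.
\end{defi}

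\begin{theo}[{Perrin \cite[Theorem 0.10]{Pe}}]\label{main3}
Suppose that $X$ has Picard number one. Every smooth cumbersome subvariety $Y\subset X$ with $2\codim Y\leq{\rm coeff}(X)-2$ satisfies $N^1(Y)=\Z$.
\end{theo}

The proof in \cite{Pe} uses the Bertini and connectedness theorems, the theorem of Sommese and van de Ven, a table of the values of ${\rm coeff}(X)$, and determinant computations for the exceptional groups. R.~Laterveer \cite{La} builds on the result without reproving it. We keep the two tools of \cite{AC,Pe0,Pe}, namely the self-intersection formula and the Hodge index theorem, and discard everything else. Two observations allow this. First, the Hodge inequality holds on $Y\cap gW$ even when this intersection is reducible, because its components are numerically equivalent. That equivalence is due to L.~Grund, J.~Huh, M.~Micha{\l}ek, H.~S\"uss and B.~Wang \cite[\S2]{GHMSW}, and we include a proof of the case we need. Second, a suitable normalisation of the divisor makes its class in $X$ vanish, so that nothing remains to be computed.

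\medskip

The last section runs the monodromy argument on covering spaces. This gives Theorem~\ref{main2}(ii) and the assertions on fundamental groups in \cite[Theorem 1.5]{Pe}.

\tableofcontents

\section*{Notation and conventions}

The group $G$ is semisimple, $P$ is any parabolic subgroup, and $X=G/P$. We replace $G$ by its simply connected cover. Subvarieties are irreducible, and connected spaces are non-empty. We write $[f(Y)]$ for the class of the closure of $f(Y)$, and $S(W)$ for the identity component of the stabiliser of a subvariety $W$. Statements of \cite{Pe} are numbered as in the arXiv version.

We work over $\C$, so that $G$ is simply connected as a topological space. This loses nothing. The data of each statement descend to a countable algebraically closed field, which embeds in $\C$. Connectedness, irreducibility, intersection numbers, $N^1$ and the algebraic fundamental group of a complete variety are unchanged by extensions of algebraically closed fields. Over other fields than $\C$, ``simply connected'' has its algebraic meaning.

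We use the following standard results.

\paragraph{Generic triviality \cite[Corollaire 5.1]{Ve}.} A morphism from a complex variety to an irreducible one is a locally trivial topological fibration over some dense Zariski open set.

\paragraph{Transversality \cite{Kl}.} For closed subvarieties $W,W'$ of $X$ and general $g$, the intersection $W'\cap gW$ is empty or of the expected dimension, and its class is $[W']\cdot[W]$. So this product is non-zero exactly when $W'$ meets every translate of $W$.

\paragraph{Self-intersection \cite[Corollary 6.3]{Fu}.} If $i:Y\to X$ is the inclusion of a smooth closed subvariety, then $i^*i_*a=a\cdot i^*[Y]$ for every cycle class $a$ on $Y$.

\paragraph{Hodge index theorem.} Let $S$ be an irreducible projective variety of dimension $k\geq2$, let $h$ be ample, and let $D\in{\rm Pic}(S)\otimes\Q$ satisfy $Dh^{k-1}=0$. Then $D^2h^{k-2}\leq0$. If $S$ is smooth, equality holds only when $D$ is numerically trivial.

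\section{Bertini theorems by monodromy}

\subsection{The family of translates}

Fix a morphism $f:Y\to X$ with $Y$ irreducible. For a locally closed subvariety $W\subset X$, put
$$I_W=\{(g,y)\in G\times Y\ :\ f(y)\in gW\}.$$
The fibre of the projection $p_W:I_W\to G$ over $g$ is $f^{-1}(gW)$. Let $U_W$ be the largest Zariski open subset of $G$ over which $p_W$ is a locally trivial topological fibration. It is dense by generic triviality.

\begin{lemm}\label{family}
{\rm(i)} The variety $I_W$ is irreducible.

{\rm(ii)} The set $U_W$ is stable under right multiplication by $S(W)$.

{\rm(iii)} If $W$ is closed and $[f(Y)]\cdot[W]\neq0$, then $p_W$ is dominant.
\end{lemm}

\begin{proof}
(i) Since $G\to X$ has Zariski local sections, $I_W\to Y$ is a Zariski locally trivial bundle whose fibre is the inverse image of $W$ in $G$. This fibre is a $P$-bundle over $W$, and $P$ is connected, so it is irreducible.

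(ii) The map $p_W$ is equivariant for the action $(g,y)\cdot s=(gs,y)$ of $S(W)$.

(iii) The variety $I_W$ dominates the analogous variety for the closure of $f(Y)$. The latter maps onto $G$ by transversality.
\end{proof}

\subsection{Two stabilisers that generate the group}

\begin{theo}\label{bertini}
Let $A\subset B$ be closed subvarieties of $X$ such that $S(A)$ and $S(B)$ generate $G$. Suppose that $[f(Y)]\cdot[A]\neq0$.

{\rm(i)} For general $g$, the set $f^{-1}(gB)$ is connected.

{\rm(ii)} If $f$ is proper, it is connected for every $g$.

{\rm(iii)} If $A\not\subset{\rm Sing}\,B$, it is irreducible for general $g$.
\end{theo}

\begin{proof}
(i) Suppose that an irreducible divisor $E\subset G$ misses both $U_A$ and $U_B$. Then $E$ is a component of $G\setminus U_A$, so it is stable under right multiplication by the connected group $S(A)$. The same holds for $S(B)$, and hence for $G$, which is absurd. Thus the complement of $U_A\cup U_B$ has codimension at least two.

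Let $U$ be any dense Zariski open subset of $U_A\cap U_B$, and let $g\in U$. A loop in $U$ bounds a disc in $G$. A general such disc lies in $U_A\cup U_B$ and meets $G\setminus U$ transversally in finitely many points. The loop is then a product of loops that each go round one of these points. Therefore
\begin{equation}\label{gen}
\pi_1(U,g)\text{ is generated by loops contractible in $U_A$ or in $U_B$.}
\end{equation}

Write $F_W=f^{-1}(gW)$. The group $\pi_1(U,g)$ acts by monodromy on the sets of connected components of $F_A$ and $F_B$, and the inclusion $I_A\subset I_B$ gives an equivariant map
$$\varphi:\pi_0(F_A)\to\pi_0(F_B).$$
The source is non-empty by Lemma~\ref{family}(iii). The action on the target is transitive, because $p_B^{-1}(U)$ is irreducible and hence connected. So $\varphi$ is onto.

A loop contractible in $U_B$ acts trivially on $\pi_0(F_B)$. A loop contractible in $U_A$ acts trivially on $\pi_0(F_A)$, and hence on its quotient $\pi_0(F_B)$. By \eqref{gen}, the transitive action on $\pi_0(F_B)$ is trivial. So $F_B$ is connected.

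(ii) Here $p_B$ is proper and $I_B$ is irreducible. By (i), the finite part of the Stein factorisation of $p_B$ is birational. It is an isomorphism because $G$ is normal.

(iii) We repeat the proof of (i) with $Y,A,B$ replaced by their smooth loci $Y^\circ,A^\circ,B^\circ$, which changes neither the groups nor the dominance of $p_A$. The inclusion $A\subset B$ was needed only to define $\varphi$. In its place we use $C=A^\circ\cap B^\circ$, which is dense in $A^\circ$.

Choose $U\subset U_C$ so small that, for $g\in U$, the fibres $F_{A^\circ}$ and $F_{B^\circ}$ are smooth, $F_C$ is dense in $F_{A^\circ}$, and $F_{B^\circ}$ is dense in the original fibre $f^{-1}(gB)$. This is possible by generic smoothness and Lemma~\ref{family}(i). A dense Zariski open subset of a smooth variety has the same $\pi_0$ as that variety, so we obtain
$$\varphi:\pi_0(F_{A^\circ})=\pi_0(F_C)\to\pi_0(F_{B^\circ}).$$
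As before, $F_{B^\circ}$ is connected. Being smooth, it is irreducible, and so is its closure $f^{-1}(gB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $A=X^P(v)$ and $B=X^P(w)$. Their stabilisers contain a Borel subgroup, so they are connected. As $\Sigma^P(v)\cap\Sigma^P(w)=\emptyset$, each $U(-\alpha)$ with $\alpha$ simple lies in one of the two. Hence they generate $G$. The singular locus of $B$ is stable under $S^P(w)$ and $S^P(w)\cdot A=B$, so this locus does not contain $A$. Theorem~\ref{bertini} applies.
\end{proof}

\section{Connectedness for the diagonal}

\subsection{Subvarieties fixed by a subgroup}

\begin{theo}\label{diagonal}
Let $G$ be almost simple, and let $\Gamma\subset X$ be a closed subvariety fixed pointwise by a non-trivial connected subgroup $H\subset G$. Let $Z$ be irreducible, and let $f:Z\to X\times X$ satisfy $[f(Z)]\cdot\delta_*[\Gamma]\neq0$. Then the inverse image of a general translate of $\Delta$ is irreducible. If $f$ is proper, then $f^{-1}(\Delta)$ is connected.
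\end{theo}

\begin{proof}
Let $G\times G$ act on $X\times X$, and take $A=\delta(\Gamma)$ and $B=\Delta$. Then $S(A)$ contains $1\times H$, and $S(B)$ contains the diagonal copy of $G$. The conjugates of $H$ generate $G$. So the group generated by $S(A)$ and $S(B)$ contains $1\times G$, and is therefore $G\times G$. As $\Delta$ is smooth, all of Theorem~\ref{bertini} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(i)]
It is enough to write $\tau$ as a sum of classes of subvarieties $\Gamma$ as in Theorem~\ref{diagonal}. Let $\Gamma_v$ be the locus of isotropic $p$-planes contained in $v^\perp$.

In the symplectic case, the transvections $x\mapsto x+t\,\omega(x,v)v$ are the identity on $v^\perp$, so they fix $\Gamma_v$ pointwise.

In the orthogonal case we may assume $n\geq5$, since the smaller grassmannians of Picard number one are projective lines. Let $u,v$ be general isotropic vectors. Let $H$ be the torus that scales $v$ by $t$, scales $u$ by $t^{-1}$, and is the identity on $\langle u,v\rangle^\perp$. It fixes $\Gamma_u\cap\Gamma_v$ pointwise, and this intersection has class $\s^2$. If $p$ is maximal, each $L\in\Gamma_v$ contains $v$, so that $L=\C v\oplus(L\cap\langle u,v\rangle^\perp)$. In that case $H$ fixes all of $\Gamma_v$.
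\end{proof}

\begin{rema}
In an ordinary grassmannian, a group of transvections fixes all subspaces containing a given vector, and all subspaces of a given hyperplane through it. So Theorem~\ref{diagonal} also contains the connectedness theorems for the diagonal in projective space \cite{FH} and in grassmannians \cite{De}. It applies equally to the exceptional groups.
\end{rema}

\subsection{Even orthogonal grassmannians}

The next construction adapts the disconnected intersections in grassmannians found in \cite[(5.2)]{De} and \cite[\S2]{GHMSW}.

\begin{exam}\label{counter}
Let $X=\G_Q(p,2m)$ with $1\leq p\leq m-2$, and fix a maximal isotropic subspace $E$. Let $\mathbb S$ be the spinor variety of maximal isotropic subspaces $F$ with $\dim(E\cap F)\equiv p+1\pmod 2$. By parity,
$$\Omega=\{F\in\mathbb S:\dim(E\cap F)\geq p\}=\{F\in\mathbb S:\dim(E\cap F)\geq p+1\}.$$
This Schubert variety has positive dimension and codimension, since $2\leq p+1<m$. Embed $\mathbb S$ in a projective space, and let $T\subset\mathbb S$ be cut out by $\dim\Omega$ general quadrics. Then $T$ is irreducible, it meets every translate of $\Omega$, and $T\cap\Omega$ is finite with at least two points. The variety
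$$Z=\{(F,L,L')\in T\times X\times X\ :\ L\subset F,\ L'\subset E\}$$
is irreducible and projective. Let $f(F,L,L')=(L,L')$. Then $f^{-1}(\Delta)$ maps onto $T\cap\Omega$, so it is disconnected.

A translate of $\delta(\Gamma_v)$ has the form $\{(L,gL):L\subset u^\perp\}$, for some $g\in G$ and some isotropic $u$. Take $F\in T\cap g^{-1}\Omega$. The space $F\cap g^{-1}E$ has dimension at least $p+1$, so it contains a $p$-plane $L\subset u^\perp$, and $(F,L,gL)\in Z$. Thus $f(Z)$ meets every translate of $\delta(\Gamma_v)$, that is, $[f(Z)]\cdot\delta_*\s\neq0$.
\end{exam}

\section{Transplanting the N\'eron--Severi group}

Of the preceding sections, only Lemma~\ref{family}(i) is used here. Let $i:Y\to X$ be the inclusion of a smooth closed subvariety. We also write $h$ for $i^*h$.

\subsection{The Hodge inequality for a general translate}

\begin{lemm}\label{hodge}
Let $W\subset X$ be a closed subvariety with $k=\dim Y-\codim W\geq2$, and let $D\in{\rm Pic}(Y)\otimes\Q$. If $Dh^{k-1}\,i^*[W]=0$, then $D^2h^{k-2}\,i^*[W]\leq0$.
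\end{lemm}

\begin{proof}
By transversality, $i^*[W]$ is represented by the geometric generic fibre of $I_W\to G$, which we may suppose non-empty. Let $S_1,\dots,S_r$ be its components; they have dimension $k$. Since $I_W$ is irreducible, the absolute Galois group of $\C(G)$ permutes them transitively. The classes $D$ and $h$ are defined over $\C$, so the numbers $D^ah^{k-a}[S_j]$ do not depend on $j$. Hence $Dh^{k-1}[S_j]=0$ for every $j$. Apply the Hodge index theorem to each $S_j$ and add.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}

Put $n=\dim X$, $c=\codim Y$ and $2m={\rm coeff}(X)$. By hypothesis $c+1\leq m\leq n/2$, so $e=n-2c-2$ is non-negative. For $\alpha\in H^{2c}(X,\Q)$, define a bilinear form on ${\rm Pic}(Y)\otimes\Q$ by
$$q_\alpha(D,D')=\int_Y DD'\,h^e\,i^*\alpha.$$
Lemma~\ref{hodge} says that, if $\alpha$ is the class of an irreducible subvariety, then
\begin{equation}\label{hi}
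q_\alpha(D,h)=0\quad\Longrightarrow\quad q_\alpha(D,D)\leq0.
\end{equation}
As $Y$ is cumbersome, we have $q_{[Y]}(h,h)=\int_X[Y]^2h^{e+2}>0$. It is therefore enough to prove that every $D$ with $q_{[Y]}(D,h)=0$ is numerically trivial. The free abelian group $N^1(Y)$ will then have rank one.

Take such a $D$, and put $b=h^{m-c-1}\,i_*D\in H^{2m}(X,\Q)$. The projection and self-intersection formulas, followed by \eqref{hi} for $\alpha=[Y]$, give
$$\int_X b^2h^{n-2m}=\int_X(i_*D)^2h^e=\int_Y D^2h^e\,i^*[Y]=q_{[Y]}(D,D)\leq0.$$
The form on the left is positive definite. Hence $b=0$ and $q_{[Y]}(D,D)=0$. From $b=0$ we get
$$q_\alpha(D,h)=\int_X b\,\alpha\,h^{n-c-m}=0\qquad\text{for every }\alpha.$$

Now write $[Y]=\sum a_w\s_w$, where $\s_w$ runs over the Schubert basis of $H^{2c}(X,\Q)$. The dual basis consists of Schubert classes and $Y$ is cumbersome, so every $a_w$ is positive. By \eqref{hi}, every $q_{\s_w}(D,D)$ is at most zero, while
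$$\sum a_w\,q_{\s_w}(D,D)=q_{[Y]}(D,D)=0.$$
So each term vanishes, and $q_\alpha(D,D)=0$ for every $\alpha$.

Taking $\alpha=h^c$, we obtain $Dh^{\dim Y-1}=D^2h^{\dim Y-2}=0$. By the Hodge index theorem on $Y$, the class $D$ is numerically trivial.\qed

\begin{rema}
If $Y$ is also simply connected, then ${\rm Pic}(Y)=N^1(Y)=\Z$. For orthogonal grassmannians of lines, \cite[Corollary 0.11]{Pe} draws simple connectedness from the statement with $\tau=\s$. We obtain it only under the hypothesis of Theorem~\ref{main2}(ii).
\end{rema}

\section{Coverings and the fundamental group}

Coverings here are topological and may be infinite. The passage to special fibres and the proof of simple connectedness follow the pattern of \cite{FL}.

\begin{prop}\label{cover}
In the setting of Theorem~\ref{bertini}, suppose that $Y$ is unibranch. Let $g\in U=U_A\cap U_B$, or let $g$ be arbitrary if $f$ is proper. Then the inverse image of $gB$ in any connected covering $\wt Y$ of $Y$ is connected. In particular, $\pi_1(f^{-1}(gB))\to\pi_1(Y)$ is onto.
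\end{prop}

\begin{proof}
Put $\wt I_W=I_W\times_Y\wt Y$, with projection $\wt p_W$ to $G$. It is a covering of $I_W$, so $\wt p_W$ is locally trivial over $U_W$. The analytic space $\wt Y$ is connected and locally irreducible, hence irreducible. So is $\wt I_B$, which is a bundle over $\wt Y$ with irreducible fibre. Thus $\wt p_B^{\,-1}(U)$ is connected and dense. The proof of Theorem~\ref{bertini}(i) now applies unchanged to $\wt I_A\subset\wt I_B$, and settles the case $g\in U$.

Let $f$ be proper and $g$ arbitrary. By triangulation, $p_B^{-1}(g)$ is a deformation retract of a neighbourhood in $I_B$. By properness, this neighbourhood contains $p_B^{-1}(\beta)$ for some open ball $\beta$ around $g$. Lifting the retraction gives a continuous surjection $\wt p_B^{\,-1}(\beta)\to\wt p_B^{\,-1}(g)$. Its source is connected, because it contains the dense subset $\wt p_B^{\,-1}(\beta\cap U)$, a bundle with connected base and fibre.

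The last assertion is the case of the universal covering.
\end{proof}

For $A=X^P(v)$ and $B=X^P(w)$ this gives parts (iii) and (iv) of \cite[Theorem 1.5]{Pe}. Indeed, $\pi_1(f^{-1}(gB))$ maps onto $\pi_1(Y)$, and this map factors through $\pi_1(f^{-1}(N))$ for every neighbourhood $N$ of $gB$. Surjectivity passes to the algebraic fundamental groups.

\begin{coro}
Let $G$ and $\Gamma$ be as in Theorem~\ref{diagonal}. A closed subvariety $Y\subset X$ with $[Y]^2\cdot[\Gamma]\neq0$ is simply connected. In particular, Theorem~\ref{main2}(ii) holds.
\end{coro}

\begin{proof}
Let $\wt Y\to Y$ be a connected covering, let $Y'\to Y$ be the normalisation, and let $M$ be a connected component of $Y'\times_Y\wt Y$, with projection $s:M\to\wt Y$. We have
$$[Y\times Y]\cdot\delta_*[\Gamma]=\delta_*([Y]^2\cdot[\Gamma])\neq0.$$
Apply Proposition~\ref{cover} to $Y'\times Y'\to X\times X$, to the pair $\delta(\Gamma)\subset\Delta$ and to the covering $M\times M$. It shows that $M\times_YM$ is connected.

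The maps $s\circ{\rm pr}_1$ and $s\circ{\rm pr}_2$ from $M\times_YM$ to $\wt Y$ lift the same map to $Y$. They agree on the diagonal, so they are equal. Hence $s$ is constant on the fibres of $M\to Y$. This last map is a topological quotient map, being a covering followed by a proper surjection. So $s$ descends to a continuous section of $\wt Y\to Y$, and the covering is trivial.
\end{proof}

\end{document}
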